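\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{mathtools,amssymb,enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathsf V}
\newcommand{\Vf}{\mathsf V_{\mathrm{fin}}}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Pow}{\mathcal P}
\newcommand{\pc}{\preccurlyeq}
\newcommand{\sm}[1]{\langle #1\rangle}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt}

\title[Varieties containing $S_7$]{Varieties containing $S_7$: first-order
undefinability and arbitrary finite generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
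\subjclass[2020]{16Y60, 03C13, 03C05, 08B05}
\keywords{Semiring, variety, finite basis problem, first-order definability,
bijective game}

\begin{document}

\begin{abstract}
Let $R$ be a finite semiring whose variety contains the three-element
semiring $S_7$. We prove that no first-order sentence, even one with
counting quantifiers, defines the finite members of this variety among
finite algebras. This strengthens the theorem of Wang, Yin and Wang and
of Yue and Shao that such an $R$, if additively idempotent, has no finite
basis of identities. Our statement becomes false if a transitive closure
operator is allowed. The proof combines an algebraic trichotomy with two
constructions of indistinguishable flat semirings. We also remove all the
semiring axioms from the earlier theorem: every finite algebra with two
binary operations whose variety contains $S_7$ is nonfinitely based.
\end{abstract}

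\maketitle

\section{Introduction}

In this paper a \emph{semiring} is an algebra $(R,+,\cdot)$ with two
associative operations that satisfies both distributive laws. It is an
\emph{ai-semiring} if its addition is also commutative and idempotent.
We write $\V(R)$ for the variety generated by an algebra $R$, and $\Vf(R)$
for the class of its finite members. If $R$ is \emph{finitely based}, that
is, if finitely many identities define $\V(R)$, then their conjunction is
a first-order sentence that defines $\Vf(R)$ among finite algebras. The
converse fails. Ham and Jackson~\cite{HJ} found nonfinitely based finite
algebras $R$ for which $\Vf(R)$ is first-order definable, and they proposed
examining the known nonfinitely based algebras from this point of view.

The smallest nonfinitely based ai-semiring is the algebra $S_7$ of
Table~\ref{tab:s7}. Its addition is \emph{flat}, meaning that $x+x=x$ and
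that $x+y=\infty$ for $x\neq y$.

\begin{table}[ht]
\centering
\caption{Addition and multiplication in $S_7$.}\label{tab:s7}
\begin{tabular}{c|ccc}
$+$ & $1$ & $a$ & $\infty$ \\ \hline
$1$ & $1$ & $\infty$ & $\infty$ \\
$a$ & $\infty$ & $a$ & $\infty$ \\
$\infty$ & $\infty$ & $\infty$ & $\infty$
\end{tabular}
\qquad
\begin{tabular}{c|ccc}
$\cdot$ & $1$ & $a$ & $\infty$ \\ \hline
$1$ & $1$ & $a$ & $\infty$ \\
$a$ & $a$ & $\infty$ & $\infty$ \\
$\infty$ & $\infty$ & $\infty$ & $\infty$
\end{tabular}
\end{table}

Jackson, Ren and Zhao~\cite{JRZ} showed that $S_7$ has no finite basis.
They also showed that membership in $\Vf(R)$ is NP-hard for $R=S_7$ and
for certain related semirings, which rules out a first-order definition
in those cases if $\mathrm P\neq\mathrm{NP}$. Wang, Yin and
Wang~\cite[Theorem~1.1]{WYW} proved that every finite ai-semiring $R$
with $S_7\in\V(R)$ is nonfinitely based. Yue and
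Shao~\cite[Theorem~1.1]{YS} obtained this for every variety between
$\mathcal N$ and the variety of a finite ai-semiring, where $\mathcal N$
is the subvariety of $\V(S_7)$ given by $x^2y\approx x^2$. Both theorems
concern axiomatization by identities, and both assume that the generator
is an ai-semiring. Our main result replaces identities by arbitrary
sentences.

\begin{theorem}\label{thm:main}
Let $R$ be a finite semiring with $S_7\in\V(R)$. Then no sentence of
first-order logic, or of first-order logic with counting, defines $\Vf(R)$
among finite algebras.
\end{theorem}

Here \emph{counting} means that all unary generalized quantifiers may be
used, such as ``for an even number of $x$'' or ``as many $x$ satisfy
$\varphi$ as satisfy $\psi$''. The theorem does not extend to logics that
express reachability. Proposition~\ref{prop:sharp} gives a six-element
ai-semiring $R_0$ with $S_7\in\V(R_0)$ such that $\Vf(R_0)$ is definable
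with one transitive closure, and hence is decidable in polynomial time.
In particular, NP-hardness cannot account for Theorem~\ref{thm:main}
unless $\mathrm P=\mathrm{NP}$.

For identities, no hypothesis on the operations of $R$ is needed.

\begin{theorem}\label{thm:absolute}
Let $R$ be any finite algebra with two binary operations. No variety
$\mathcal W$ with $\mathcal N\subseteq\mathcal W\subseteq\V(R)$ has a basis
of identities in a bounded number of variables. In particular, if
$S_7\in\V(R)$, then $R$ is nonfinitely based.
\end{theorem}

Thus $S_7$ lies in no finitely based finitely generated variety of its
signature. It does lie in a finitely based locally finite one, namely the
commutative ai-semirings with $x^2\approx x^3$. We do not know whether
Theorem~\ref{thm:main} holds for every finite algebra $R$ with
$S_7\in\V(R)$. Corollary~\ref{cor:both} proves this when $R_0\in\V(R)$.

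To prove Theorem~\ref{thm:main} we need two semirings that a given sentence
cannot distinguish, exactly one of which lies in $\V(R)$. We construct two
kinds of pairs. In the first, the semirings differ by a parity that the
sentence cannot compute. One of them is always outside $\V(R)$, and the
other has a property that we call tightness. In the second, the semirings
come from a forest and from a hypergraph of large chromatic number, and
the former is always in $\V(R)$. The main algebraic step shows that if
$\V(R)$ omits even one tight semiring, then it also omits the latter.
Hence one of the two kinds always works. Theorem~\ref{thm:absolute} is
deduced from~\cite{YS} by showing that the ai-semirings in any finitely
generated variety all lie in the variety of one finite ai-semiring.

Section~\ref{sec:prelim} collects the logical tools and reduces the problem
to ai-semirings with an identity element. Section~\ref{sec:tri} contains
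the algebraic step, Section~\ref{sec:games} the two constructions, and
Section~\ref{sec:finite} the results on arbitrary finite algebras. The
theorems and their consequences are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Algebras have signature $(+,\cdot)$, and $[N]=\{1,\ldots,N\}$. In an
ai-semiring, $x\pc y$ means $x+y=y$. Both operations are monotone for this
order. A \emph{polynomial} is a finite nonempty sum of words. Modulo the
ai-semiring axioms, every identity is equivalent to finitely many
inequalities $w\pc p$, where $w$ is a nonempty word and $p$ is a sum of
nonempty words. A word is \emph{linear} if no letter is repeated in it.

An ai-semiring is \emph{unital} if its multiplication has an identity $1$.
In unital ai-semirings we also allow the empty word, with value $1$. For
unital $Q$, let $\V_1(Q)$ be the class of unital ai-semirings satisfying
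all identities of $Q$ between polynomials in this wider sense. Clearly
$\V_1(Q)\subseteq\V(Q)$. The next lemma passes to additive idempotents, as
was done for small semirings in~\cite[Proposition~11.1]{WWYW}, and to
local monoids.

\begin{lemma}\label{lem:unital}
For every finite semiring $R$ there is a finite unital ai-semiring $Q$ such
that the unital ai-semirings in $\V(R)$ are exactly the members of
$\V_1(Q)$.
\end{lemma}

\begin{proof}
Choose $m\geq1$ such that, for all $z\in R$, the power $z^m$ is a
multiplicative idempotent and the $m$-fold sum $mz$ is an additive
idempotent. By distributivity, the term $\epsilon=m(z^m)$ takes its values
in $I=\{e\in R:e+e=e=e^2\}$. For $e\in I$, the subsemiring $eRe$ has
identity $e$ and satisfies $x+x=(e+e)x=x$. On the band $(eRe,+)$, the
relation $\mathcal D$ defined by $x+y+x=x$ and $y+x+y=y$ is a congruence
with semilattice quotient~\cite[Section~4.4]{Howie}. By distributivity it
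also respects multiplication. Put $Q=\prod_{e\in I}eRe/\mathcal D$. This is
a unital ai-semiring in $\V(R)$, so $\V_1(Q)\subseteq\V(R)$.

Conversely, let $Q\models p_1\approx p_2$, where the variable $z$ does not
occur. Form a term $t_i$ from $p_i$ by fixing an order of the summands,
replacing each variable $x$ by $\epsilon x\epsilon$, and replacing the
empty word by $\epsilon$. Then $R$ satisfies $t_1+t_2+t_1\approx t_1$ and
$t_2+t_1+t_2\approx t_2$. In a unital ai-semiring belonging to $\V(R)$,
setting $z=1$ gives $p_1=p_1+p_2=p_2$.
\end{proof}

We regard an algebra as a relational structure by taking the graphs of its
operations. In each round of Hella's \emph{bijective game} on finite
structures $A$ and $B$, Duplicator chooses a bijection $f:A\to B$, Spoiler
chooses $x\in A$, and the pair $(x,f(x))$ is recorded. Duplicator wins if
the recorded pairs form a partial isomorphism. Write $A\equiv_q B$ if she
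has a winning strategy for $q$ rounds. We use two standard facts.

\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=3em]
\item For each sentence of first-order logic with counting there is $q$
such that structures with $A\equiv_q B$ agree on that
sentence~\cite{Hella,HLN}.
\item For each $q$ there is $\rho$ with the following property. Suppose
that $f:A\to B$ is a bijection and that, for all $x\in A$, the balls of
radius $\rho$ about $x$ and $f(x)$ in the Gaifman graphs induce isomorphic
pointed structures. Then $A\equiv_q B$. This is the bijective form of
Hanf's theorem~\cite{Nur,HLN}.
\end{enumerate}

\section{Complemented semirings and a trichotomy}\label{sec:tri}

Let $A$ be a finite commutative monoid with a zero $\infty$ and a
distinguished element $a\notin\{1,\infty\}$. Suppose that $x^2=\infty$ for
all $x\neq1$, and that every $x\neq\infty$ has a unique \emph{complement}
$x'$ with $xx'=a$. If $xy=xz\neq\infty$, then $y$ and $z$ are both
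complements of $x(xy)'$, so $y=z$. Hence flat addition makes $A$ an
ai-semiring; compare~\cite[Lemma~2.2]{JRZ}. We call it a
\emph{complemented semiring}. These are the flat extensions of finite
orthoalgebras~\cite{FGR}, and $S_7$ is the smallest one.

A \emph{factorization} is a word over the alphabet $A\setminus\{1,\infty\}$
whose value in $A$ is $a$. Factorizations are nonempty and linear, so there
are finitely many. We call $A$ \emph{tight} if, for each
$v\in A\setminus\{1,\infty\}$, every factorization has a letter $x$ with
$vx=\infty$.

\begin{lemma}\label{lem:test}
Let $A$ be a complemented semiring, generated as a monoid by
$X\subseteq A\setminus\{1,\infty\}$. Regard $X$ as a set of variables, and
let $P$ be the sum of all factorizations over $X$. If $Q$ is a unital
ai-semiring and $A\notin\V_1(Q)$, then $Q\models w\pc P$ for some
$w\in X^*$ that is not a factorization.
\end{lemma}

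\begin{proof}
Take an identity $p_1\approx p_2$ of $Q$ that fails in $A$. After
substituting words over $X$ for its variables, we may assume that $p_1$ and
$p_2$ are polynomials over $X$ with different values in $A$, and that the
value $b$ of $p_1$ is not $\infty$. Multiply both sides by a word with
value $b'$. Now $p_1$ has value $a$ and $p_2$ does not. By flatness, every
word of $p_1$ is a factorization, while some word $w$ of $p_2$ is not.
In $Q$ we have $w\pc p_2\approx p_1\pc P$.
\end{proof}

\begin{proposition}\label{prop:tri}
Every unital ai-semiring $Q$ has at least one of the following properties.
\begin{enumerate}
\item $\V_1(Q)$ contains all tight complemented semirings.
\item $1\pc f$ whenever $f=f^2\in Q$.
\item For each $x\in Q$, the element $z=1+x$ satisfies $z^2=z$, and
$zfz\pc x$ whenever $f=f^2\pc x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $A$ is tight and $A\notin\V_1(Q)$. Apply Lemma~\ref{lem:test}
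with $X=A\setminus\{1,\infty\}$ to obtain an inequality $w\pc P$ of $Q$.
If every factorization has a letter that does not occur in $w$, assign $1$
to the letters of $w$ and an idempotent $f$ to all other letters. This
gives (ii).

Otherwise all letters of some factorization $u$ occur in $w$. Since $u$ is
linear and $w$ is not a factorization, $w$ is a rearrangement of $uu_1$ for
a nonempty word $u_1$. Say that two distinct positions of $w$
\emph{conflict} if their letters have product $\infty$ in $A$. By
tightness, some two positions conflict. We prove (iii). Fix $x\in Q$ and
put $z=1+x$.

Assign $z$ to the letters at two conflicting positions, which may be the
same letter, and $1$ to all others. A factorization has at most one
occurrence of these letters. Thus $z^h\pc 1+z=z$ for some $h\geq2$.
Since $1\pc z$, we have $z\pc z^2\pc z^h$, and so $z^2=z$.

Next we show that
\begin{equation}\label{eq:absorb}
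f=f^2\pc x\quad\Longrightarrow\quad xf\pc x\ \text{ and }\ fx\pc x.
\end{equation}
Let $v$ be the letter at the first position of $w$ that conflicts with
another position. Assign $x$ to $v$, assign $f$ to every letter $y\neq v$
with $vy=\infty$, and assign $1$ to the remaining letters. A factorization
containing $v$ takes the value $x$. By tightness, every other factorization
takes the value $f$. So the value of $P$ is at most $x$. In $w$, all letters
before the chosen position receive $1$, and at least one later letter
receives $x$ or $f$. Therefore $w$ takes a value $xt$, where $t$ is a
nonempty product of copies of $x$ and $f$. As $f\pc t$, we obtain
$xf\pc xt\pc x$. The last conflicting position gives $fx\pc x$ in the same
way.

Finally, let $f=f^2\pc x$ and put $g=zf$. Then $g=f+xf\pc x$. From
$1\pc z$ and $f\pc z$ we get
\[
g=zff\pc zfzf\pc z^3f=g,
\]
so $g^2=g$. Applying~\eqref{eq:absorb} to $g$ yields $zfz=g+gx\pc x$.
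\end{proof}

\section{Pasted semirings and bijective games}\label{sec:games}

Let $\ell\geq1$, and let $\F$ be a finite nonempty family of finite sets
with
\begin{equation}\label{eq:family}
|E|>2\ell,\qquad |E\cap F|\leq\ell\qquad(E,F\in\F,\ E\neq F).
\end{equation}
Let $G$ be a finite abelian group and $\gamma\in G$. A subset $U$ of
$E\in\F$ is \emph{small} if $|U|\leq\ell$, and \emph{large} if
$|E\setminus U|\leq\ell$. The \emph{block} $L_E$ consists of the triples
$(E,U,g)$ with $U\subseteq E$ and $g\in G$ such that $g=0$ if $U$ is small
and $g=\gamma$ if $U$ is large.

We paste the blocks together as follows. For each small set $T$, identify
the triples $(E,T,0)$ over all $E\supseteq T$ and call the result $\sm T$.
Likewise, identify the triples $(E,E\setminus T,\gamma)$ and call the
result $\sm T'$. Every other element lies in just one block. Adjoin an
element $\infty$, and denote the resulting set by $S(\F,G,\gamma)$. Define
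\begin{equation}\label{eq:product}
(E,U,g)(E,V,h)=(E,U\cup V,g+h)
\end{equation}
if $U\cap V=\varnothing$ and the right-hand side belongs to $L_E$. All
products not obtained in this way are $\infty$. Addition is flat.

A product can be computed in any block that contains both factors. Indeed,
if both lie in $L_E$ and in $L_F$ with $E\neq F$, then each has the form
$\sm T$ or $\sm T'$ with $T\subseteq E\cap F$. In either block the rule
gives $\sm T\sm U=\sm{T\cup U}$ for disjoint $T,U$, gives
$\sm T'\sm U=\sm{T\setminus U}'$ for $U\subseteq T$, and gives $\infty$
otherwise.

For trivial $G$ this is the semiring of Yue and Shao~\cite[Section~3]{YS}
with an identity adjoined, and the case $\ell=1$ goes back to~\cite{JRZ}.
The group coordinate will hide a parity, in the spirit of Cai, F\"urer and
Immerman~\cite{CFI}.

\begin{lemma}\label{lem:paste}
The algebra $S(\F,G,\gamma)$ is a complemented semiring, with
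$1=\sm\varnothing$ and $a=\sm\varnothing'$. If a product of several
elements is not $\infty$, then its factors lie in a common block.
\end{lemma}

\begin{proof}
We first prove the second assertion for products bracketed from the left,
by induction. Let $x_1,\ldots,x_{s-1}\in L_E$ have product $y$, and let
$yx_s\neq\infty$ be computed in $L_F$, where $F\neq E$. Then $y$ is $\sm T$
or $\sm T'$ for some $T\subseteq E\cap F$. In the first case, each of
$x_1,\ldots,x_{s-1}$ has the form $\sm U$ with $U\subseteq T$, and so lies
in $L_F$. In the second case $x_s$ has this form, and so lies in $L_E$.

Multiplication is commutative. For associativity it is therefore enough to
show that $(xy)z\neq\infty$ implies $x(yz)=(xy)z$. Write the three factors
in one block as $(E,U,g)$, $(E,V,h)$ and $(E,W,j)$. We need only check that
$(E,V\cup W,h+j)\in L_E$. If $V\cup W$ is small, then $h=j=0$. If it is
large, then $U$ is small and $U\cup V\cup W$ is large, so $g=0$ and
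$h+j=\gamma$.

An element $(E,U,g)\neq1$ has $U\neq\varnothing$, so its square is
$\infty$. Its only complement in $L_E$ is $(E,E\setminus U,\gamma-g)$.
This element does not depend on the block used, since $\sm T$ and $\sm T'$
are complements in every block containing them.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $q\geq2$, and suppose in addition to~\eqref{eq:family} that
$|E|>2^q\ell$ for all $E\in\F$. Then $S(\F,\Z_2,1)$ is tight, and
$S(\F,\Z_2,1)\equiv_q S(\F,\Z_2,0)$.
\end{lemma}

\begin{proof}
Take a factorization in $S(\F,\Z_2,1)$ and an element
$v\notin\{1,\infty\}$. The factors lie in one block $L_E$, their sets
partition $E$, and their group coordinates have sum $1$. Hence one factor
is $x=(E,U,1)$, where $|U|>\ell$. Choose $D\subseteq U$ of size $\ell+1$.
Then $x=(E,D,1)(E,U\setminus D,0)$. The set $D$ is neither small nor large,
so $(E,D,1)$ lies only in $L_E$. Thus either $vx=\infty$ or $v\in L_E$.
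In the latter case the nonempty set of $v$ meets the set of some factor,
and their product is $\infty$. This proves tightness.

In the game, Duplicator maintains a set $C_E\subseteq E$ for each
$E\in\F$. Initially $C_E=E$, and each round will discard at most half of
it. So $|C_E|>2\ell$ at the start of every round, and $|C_E|>\ell$ at the
end of the game. At the start of a round, put $\delta_E(U)=1$ if
$|C_E\cap U|>|C_E|/2$, and $\delta_E(U)=0$ otherwise. She plays the map
\[
(E,U,g)\longmapsto(E,U,g+\delta_E(U)),\qquad\infty\longmapsto\infty.
\]
Since $\delta_E$ is $0$ on small sets and $1$ on large sets, this is a
well-defined bijection from $S(\F,\Z_2,1)$ to $S(\F,\Z_2,0)$. Suppose that
Spoiler chooses $x$. For every block $L_E$ containing $x$, write
$x=(E,U,g)$, and replace $C_E$ by $C_E\cap U$ if $\delta_E(U)=1$ and by
$C_E\setminus U$ otherwise.

Consider the final sets $C_E$. Call $U\subseteq E$ \emph{decided} if
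$C_E\subseteq U$ or $C_E\cap U=\varnothing$, and put $\eta_E(U)=1$ or $0$
accordingly. A disjoint union of decided sets is decided, and $\eta_E$ is
additive on such unions. Since $|C_E|>\ell$, it is $0$ on small decided
sets and $1$ on large decided sets. So in each of the two semirings, the
elements of $L_E$ with decided sets form a submonoid together with
$\infty$, and
\[
\theta_E:(E,U,g)\longmapsto(E,U,g+\eta_E(U)),\qquad\infty\longmapsto\infty
\]
is an isomorphism between these submonoids.

By construction, a chosen element $x$ lies in $L_E$ if and only if its
partner does, and in that case its set is decided and its partner is
$\theta_E(x)$. Let $x,y,z$ be chosen elements. If $x$ and $y$ share a block
$L_E$, then $\theta_E$ shows that each of the relations $x=y$ and $xy=z$
holds exactly when it holds for the partners. If they share no block, then
on both sides the product is $\infty$, and equality holds only when both
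elements are $\infty$. Flat addition is determined by equality and
$\infty$. Hence Duplicator wins.
\end{proof}

For the second construction, let $\HH$ be a finite nonempty $k$-uniform
hypergraph, where $k\geq3$ and distinct edges share at most one vertex.
We identify $\HH$ with its family of edges, and write $S(\HH)$ for the
pasted semiring with $\ell=1$ and trivial $G$. We call $\HH$ a
\emph{forest} if its bipartite vertex--edge incidence graph has no cycle.
The next lemma adapts the argument of~\cite[Sections~3 and~4]{JRZ}.

\begin{lemma}\label{lem:forest}
If $\HH$ is a forest, then $S(\HH)\in\V(S_7)$.
\end{lemma}

\begin{proof}
An \emph{exact transversal} is a set of vertices meeting every edge once.
We claim that every vertex $v$ lies in one, and that so does every pair
$v,v'$ of vertices with no common edge. Root each component at a vertex,
using $v$ as a root, and also $v'$ if it lies in another component. Select
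the roots and work outwards. In an edge whose parent vertex is selected,
select no child. In any other edge, select exactly one child. If
$v=v_0,v_1,\ldots,v_s=v'$ are the vertices on a path, then $s\geq2$ and
$v_1$ is not selected. Each edge has at least two children, so we can
avoid $v_2,\ldots,v_{s-1}$ and then select $v'$. This proves the claim.

The elements $\sm{\{v\}}$ generate $S(\HH)$ as a monoid. Identifying them
with the vertices, the factorizations over them are the orderings of the
edges. If $S(\HH)\notin\V_1(S_7)$, then Lemma~\ref{lem:test} gives an
inequality $w\pc P$ of $S_7$ in which $w$ is not such an ordering. Assigning
$a$ to an exact transversal and $1$ to the other vertices shows that $w$
has exactly one occurrence from every exact transversal. By the claim,
$w$ is linear and any two of its letters lie in a common edge. In a forest
this forces all its letters into one edge $E$. Some $v\in E$ does not occur
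in $w$, and an exact transversal through $v$ contains no letter of $w$.
This is a contradiction.
\end{proof}

Ham and Jackson~\cite{HJhyper} used games to compare hypergraphs of large
girth with forests. We need a version for bijective games on the
associated semirings.

\begin{lemma}\label{lem:hanf}
For all $k\geq3$ and $q,r\geq1$ there are $k$-uniform hypergraphs $\HH$ and
$\HH'$ as above such that $\HH$ has chromatic number greater than $r$,
$\HH'$ is a forest, and $S(\HH)\equiv_q S(\HH')$.
\end{lemma}

\begin{proof}
We view an incidence graph as a relational structure by marking its two
sorts of nodes and labelling the incidences at each edge by $1,\ldots,k$.
Take an even $\rho\geq2$ that satisfies (G2) for $q+1$ rounds. By Erd\H os
and Hajnal~\cite{EH}, there is a finite $k$-uniform hypergraph of chromatic
number greater than $r$ whose incidence graph $\Gamma_0$ has girth greater
than $2\rho+1$.

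Suppose that $\Gamma_i$ has girth greater than $2\rho+1$ and that an
incidence $vE$ lies on a cycle. Let $T_i$ be a disjoint copy of the ball of
radius $\rho$ about $v$, with $\bar v,\bar E$ the copies of $v,E$. This is
a tree, and since $\rho$ is even, it is the incidence graph of a
$k$-uniform hypergraph. Form $\Gamma_{i+1}$ from $\Gamma_i\sqcup T_i$ by
replacing $vE$ and $\bar v\bar E$ with $v\bar E$ and $\bar vE$, keeping the
label. The new incidences are bridges. Hence the cycles of $\Gamma_{i+1}$
are the cycles of $\Gamma_i$ that avoid $vE$.

Before and after this exchange, every ball of radius $\rho$ is a tree.
A path from its centre that crosses an exchanged incidence continues for
at most $\rho-1$ steps and crosses no second one. The exchange replaces the
branch that it enters by a branch isomorphic to it up to that depth. So
the ball about each node keeps its isomorphism type.

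The number of cycles decreases at every step, so some $\Gamma_s$ has none.
Let $\HH'$ have incidence graph $\Gamma_s$, and let $\HH$ have incidence
graph $\Gamma=\Gamma_0\sqcup T_0\sqcup\cdots\sqcup T_{s-1}$. Then $\HH$ has
chromatic number greater than $r$, and $\Gamma\equiv_{q+1}\Gamma_s$
by (G2).

Apart from $1,a,\infty$, each element of $S(\HH)$ is uniquely described by
a node and a tag. A vertex $v$ carries the two elements $\sm{\{v\}}$ and
$\sm{\{v\}}'$. An edge carries one element for each set of labels
$I\subseteq[k]$ with $2\leq|I|\leq k-2$. Duplicator's bijections of nodes
preserve sorts, so they induce bijections $S(\HH)\to S(\HH')$ that preserve
tags and fix $1,a,\infty$. She plays these, treating the choice of an
element as the choice of its node, or of an arbitrary node for
$1,a,\infty$. For fixed tags, each of $x=y$, $x+y=z$ and $xy=z$ is
expressed by a formula about the nodes of quantifier rank at most one,
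with the quantifier ranging over the edge of a common block. Since one
round on the incidence graphs remains after $q$ rounds, these formulas are
preserved.
\end{proof}

\section{Products and sums in arbitrary finite algebras}\label{sec:finite}

The following covering lemma is due to Wang, Yin and
Wang~\cite[Lemma~4.3 and its proof]{WYW}; see also~\cite{YS}. We give a
short proof of the form that we use.

\begin{lemma}\label{lem:cover}
For every finite semigroup $S$ there is $\ell\geq1$ with the following
property. For every $k\geq1$ there are $N$ and a nonempty family $\F$ of
proper subsets of $[N]$ such that
\begin{enumerate}
\item $|E|\geq k$ for all $E\in\F$, and $|E\cap F|\leq\ell$ for distinct
$E,F\in\F$;
\item for every $\nu:[N]\to S$, some $E\in\F$ has an ordering
$i_1,\ldots,i_s$ with $\nu(i_1)\cdots\nu(i_s)=\nu(1)\cdots\nu(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=|S|+1$, $d=r^2$ and $\ell=2d+4$. We may assume that $r!$ divides
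$k$. Let $N$ be large; the positive constants $c,c'$ below depend only on
$S$ and $k$.

Fix $\nu$, and read $\nu(1)\cdots\nu(N)$ in the $r$-state automaton that
stores the product read so far. Cut the run at the first visit to each
state. From each of the at most $r$ pieces, repeatedly delete a closed
subwalk of length between $1$ and $r$, until fewer than $r$ steps remain.
The surviving run uses a set $T$ of at most $d$ positions. It has the same
final state and visits the same states as the original run.

At least $(N-d)/r$ closed walks were deleted, so some word $\kappa$ labels
at least $cN$ of them. We can insert $\kappa^{k/|\kappa|}$ at a suitable
point of the surviving run without changing the product. Each letter of
$\kappa$ occurs in at least $cN$ positions outside $T$. Hence at least
$(cN-k)^k/k!\geq c'N^k$ sets of size $|T|+k$ have an ordering as in (ii).

Put each subset of $[N]$ of size between $k$ and $k+d$ into $\F$
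independently with probability $p=N^{2-k}$. Then (ii) fails with
probability at most $|S|^N\exp(-c'N^2)$. The expected number of pairs of
distinct members with more than $\ell$ common points is
$O(N^{2(k+d)-\ell-1}p^2)=O(1/N)$. So (i) and (ii) hold for some choice when
$N>k+d$ is large enough.
\end{proof}

We now consider algebras that need not satisfy any semiring axiom.

\begin{lemma}\label{lem:sum}
Let $R$ be a finite algebra, and let $u_0,u_1,\ldots,u_m$ be terms. Suppose
that under each assignment in $R$, the value of $u_0$ equals the value of
some $u_i$ with $i\geq1$. Then every ai-semiring in $\V(R)$ satisfies
$u_0\pc u_1+\cdots+u_m$.
\end{lemma}

\begin{proof}
Let $T$ be the monoid of all maps $R\to R$, composed from left to right,
and choose $n\geq1$ such that all $n$th powers in $T$ are idempotent. To a
word $s=y_{i_1}\cdots y_{i_j}$ in new letters $y_0,\ldots,y_m$, associate
the term
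\[
\Sigma(s)=(\cdots((u_1+u_{i_1})+u_{i_2})+\cdots)+u_{i_j}.
\]
Let $\sigma$ be a word in $y_1,\ldots,y_m$ that contains as a factor every
word of length at most $|T|$ in these letters.

Fix an assignment in $R$, and interpret $y_i$ as the map
$\tau_i:b\mapsto b+u_i$. The value of $\Sigma(s)$ is the image of $u_1$
under the map represented by $s$. By hypothesis, $\tau_0$ lies in the
semigroup $T'$ generated by $\tau_1,\ldots,\tau_m$. Every element of $T'$
is represented by a factor of $\sigma$. Thus $\sigma^n$ represents an
idempotent $e$ in the minimal ideal of $T'$. It follows that $eT'e$ is a
group with identity $e$, and so $(e\tau_0e)^n=e$. Consequently
\[
R\models\Sigma(\sigma^n)\approx\Sigma\bigl((\sigma^ny_0\sigma^n)^n\bigr).
\]
In an ai-semiring the two sides equal $u_1+\cdots+u_m$ and
$u_0+u_1+\cdots+u_m$.
\end{proof}

For a semigroup $M$, the nonempty subsets of $M$ form an ai-semiring
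$\Pow^+(M)$ under union and setwise product.

\begin{proposition}\label{prop:transfer}
For every finite algebra $R$ there is a finite semigroup $M$ such that
every ai-semiring in $\V(R)$ belongs to $\V(\Pow^+(M))$.
\end{proposition}

\begin{proof}
Let $M$ be the monoid of all self-maps of $R\sqcup\{*\}$, composed from
left to right. For $b\in R$, let $\mu_b$ send $*$ to $b$ and each $c\in R$
to $cb$. Suppose that $\Pow^+(M)\models u_0\pc u_1+\cdots+u_m$, where the
$u_i$ are nonempty words. Given an assignment $\nu$ in $R$, assign the
singleton $\{\mu_{\nu(x)}\}$ to each variable $x$. Then $u_0$ represents
the same map as some $u_i$ with $i\geq1$. Applying this map to $*$ shows
that $u_0$ and $u_i$, bracketed from the left, have the same value under
$\nu$. By Lemma~\ref{lem:sum}, the inequality holds in every ai-semiring in
$\V(R)$. Such inequalities define $\V(\Pow^+(M))$ among ai-semirings.
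\end{proof}

\begin{proposition}\label{prop:outside}
For every finite algebra $R$ and every $q\geq2$ there are complemented
semirings $A\equiv_q B$ such that $A$ is tight and $B\notin\V(R)$.
\end{proposition}

\begin{proof}
Take $M$ from Proposition~\ref{prop:transfer}. Apply Lemma~\ref{lem:cover}
to the multiplicative semigroup of $\Pow^+(M)$, with $k>2^q\ell$. Put
$A=S(\F,\Z_2,1)$ and $B=S(\F,\Z_2,0)$. By Lemma~\ref{lem:twist}, $A$ is
tight and $A\equiv_q B$.

Let $P$ be the sum of the words $x_{i_1}\cdots x_{i_s}$ over all orderings
of all members of $\F$. Then $x_1\cdots x_N\pc P$ holds in $\Pow^+(M)$, and
hence in every ai-semiring in $\V(R)$. In $B$, assign $\sm{\{i\}}$ to $x_i$
if $i\in\bigcup\F$, and assign $\infty$ otherwise. Since $\gamma=0$, every
word of $P$ has value $a$. The members of $\F$ are proper subsets of $[N]$,
so $x_1\cdots x_N$ has value $\infty$. Hence $B\notin\V(R)$.
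\end{proof}

\section{The main theorems and transitive closure}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (G1), it suffices to find, for each $q\geq2$, two finite algebras
related by $\equiv_q$ of which exactly one lies in $\V(R)$. Take $Q$ from
Lemma~\ref{lem:unital} and apply Proposition~\ref{prop:tri}. If (i) holds,
then Proposition~\ref{prop:outside} supplies the pair.

Suppose that (ii) or (iii) holds. Choose $k\geq3$ such that all $k$th
powers in $Q$ are idempotent, and take $\HH,\HH'$ from Lemma~\ref{lem:hanf}
with $r=|Q|+1$. By Lemma~\ref{lem:forest},
$S(\HH')\in\V(S_7)\subseteq\V(R)$. It remains to prove that
$S(\HH)\notin\V_1(Q)$.

Treat the vertices of $\HH$ as variables, and let $u_1,\ldots,u_m$ be
orderings of its edges, one for each edge. The chromatic number exceeds
$2$, so $m\geq2$. Fix an assignment in $Q$, and let $x$ be the value of
$u_1+\cdots+u_m$. Some edge is monochromatic, so some $u_i$ has an
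idempotent value $f\pc x$. In case (ii) this gives $1\pc x$. In case (iii),
the products $u_1\cdots u_{i-1}$ and $u_{i+1}\cdots u_m$, empty or not,
have values below the idempotent $z=1+x$. Thus $u_1\cdots u_m$ has value at
most $zfz\pc x$. Accordingly, $Q$ satisfies one of
\[
1\pc u_1+\cdots+u_m,\qquad u_1\cdots u_m\pc u_1+\cdots+u_m.
\]
In $S(\HH)$, assign $\sm{\{v\}}$ to each vertex $v$. The right-hand sides
have value $a$, while the left-hand sides have values $1$ and $\infty$.
Both inequalities fail, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absolute}]
We use the following statement from Yue and Shao~\cite[Theorem~1.1]{YS}.
If $A$ is a finite ai-semiring with $\mathcal N\subseteq\V(A)$, then for
every $n\geq1$ there is a finite ai-semiring $B_n\notin\V(A)$ all of whose
subalgebras with at most $n$ generators lie in $\mathcal N$.

Take $M$ from Proposition~\ref{prop:transfer} and put $A=\Pow^+(M)$. Since
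$\mathcal N\subseteq\V(R)$ consists of ai-semirings,
$\mathcal N\subseteq\V(A)$. The algebra $B_n$ satisfies every identity of
$\mathcal W$ in at most $n$ variables. By Proposition~\ref{prop:transfer}
it is not in $\V(R)$, and so it is not in $\mathcal W$.
\end{proof}

\begin{corollary}
Let $R$ be the full or the nonempty power semiring of $(S_7,\cdot)$, or of
a finite group with at least three elements. Then $\Vf(R)$ is not definable
in first-order logic with counting.
\end{corollary}

\begin{proof}
In each case $S_7\in\V(R)$ by~\cite[Section~5]{WYW}, so
Theorem~\ref{thm:main} applies.
\end{proof}

We finish with the example mentioned in the introduction. Let $D_2$ be
$\{0,1\}$ with maximum as addition and minimum as multiplication. Let
$S_{53}$ be $\{0,1,2\}$ with maximum as addition, and with the integer sum,
truncated at $2$, as multiplication. Put $R_0=D_2\times S_{53}$. The
identities of this variety were studied by Yue, Ren and Gao~\cite{YRG}.

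\begin{proposition}\label{prop:sharp}
We have $S_7\in\V(R_0)$. The class $\Vf(R_0)$ is definable in first-order
logic with one transitive closure, and its membership problem is solvable
in polynomial time.
\end{proposition}

\begin{proof}
The set $R_0\setminus\{(0,0)\}$ is a subalgebra, and identifying its
elements $(1,1)$, $(0,2)$ and $(1,2)$ gives $S_7$.

An inequality $w\pc p$ without empty words holds in $R_0$ exactly when
\begin{enumerate}[label=\textup{(\alph*)}]
\item some word of $p$ uses only letters of $w$;
\item every letter of $w$ occurs in $p$;
\item if $x,y$ are the letters at two distinct positions of $w$, then some
word of $p$ has at least two occurrences of letters from $\{x,y\}$.
\end{enumerate}
Indeed, (a) describes the inequalities of $D_2$. In $S_{53}$, conditions
(b) and (c) are seen to be necessary by assigning $1$ to the letters
concerned and $0$ to the rest. They are sufficient because the value of
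$w$ is either the value of one of its letters, or is $2$ and comes from two
positions with value $1$.

Let $A$ be a finite commutative ai-semiring satisfying $x\pc x^2$. All
members of $\Vf(R_0)$ have these first-order properties. For $c\in A$, let
$I_c$ be the set of $x$ such that $x\pc c$ or $xz\pc c$ for some $z\in A$.
Write $x\sim_c v$ if one of $xv,x^2,v^2$ lies in $I_c$. We claim that
$A\in\V(R_0)$ if and only if, for all $c\in A$, $v\in I_c$ and $s\geq1$,
\begin{equation}\label{eq:closure}
x_1\cdots x_s\pc c\ \text{ and }\ x_1,\ldots,x_s\sim_c v
\quad\Longrightarrow\quad x_1\cdots x_sv\pc c.
\end{equation}

For necessity, observe that (a)--(c) hold for every inequality
\[
x_1\cdots x_sv\pc x_1\cdots x_s+vz_0+t_1z_1+\cdots+t_sz_s,
\]
where $t_i\in\{x_iv,x_i^2,v^2\}$ and any $z_i$ may be omitted. For
sufficiency, let $w\pc p$ satisfy (a)--(c). Fix an assignment in $A$, and
let $c$ be the value of $p$. Take a word as in (a) and delete its repeated
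occurrences. Since $x\pc x^2$, the resulting linear word has value at most
$c$. Up to order, $w$ is obtained from it by appending letters one at a
time. By (b) and (c), the implication~\eqref{eq:closure} applies at every
step. So $w$ has value at most $c$, and the claim follows.

An element $u$ is a product of elements $x\sim_c v$ exactly when it is
reachable from one of them along the first-order definable relation
$\{(y,yx):y\in A,\ x\sim_c v\}$. Hence~\eqref{eq:closure} can be expressed
with one transitive closure and checked in polynomial time.
\end{proof}

\begin{corollary}\label{cor:both}
Let $R$ be any finite algebra with two binary operations. No class
$\mathcal K$ with $\Vf(R_0)\subseteq\mathcal K\subseteq\Vf(R)$ is definable
among finite algebras in first-order logic with counting.
\end{corollary}

\begin{proof}
The ai-semiring $R_0$ is unital. Property (ii) of
Proposition~\ref{prop:tri} fails in its factor $D_2$, and the idempotence
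required in (iii) fails in its factor $S_{53}$. Hence $\V(R_0)$ contains
all tight complemented semirings. Now apply Proposition~\ref{prop:outside}
and (G1).
\end{proof}

\end{document}
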